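# A short proof that the Hitchin metric is exponentially close to the semiflat metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Hitchin's metric approaches the semiflat metric exponentially fast along every ray of Higgs bundles with smooth spectral curve, in every rank. The proof uses no model solutions, gluing or Green's operators, and it makes no estimate near the branch points. Instead we project the connection onto the eigenlines of the Higgs field and estimate periods on the spectral curve. As a by-product we answer a question of Mochizuki about the rate of decay in rank two.

## 1. Introduction

Let $X$ be a compact Riemann surface of genus at least $2$. Let $\mathcal M$ be the $SU(n)$- or $U(n)$-Hitchin moduli space of degree $0$. Let $\mathcal B'$ be the open subset of the Hitchin base $\mathcal B$ where the spectral curve is smooth, and let $\mathcal M'\subset\mathcal M$ be its preimage. Hitchin's metric $g_{L^2}$ and the semiflat metric $g_{\rm sf}$ are both defined on $\mathcal M'$.

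**Theorem.** *For every compact $\mathcal K\subset\mathcal B'$ there are $C,\gamma>0$ with the following property. If the characteristic polynomial of $(\bar\partial_E,\varphi)$ lies in $\mathcal K$, if $t\ge1$, and if $u$ is a tangent vector at $(\bar\partial_E,t\varphi)$, then*
$$|g_{L^2}(u,u)-g_{\rm sf}(u,u)|\le Ce^{-\gamma t}\,g_{\rm sf}(u,u).$$
*In particular, let $(a_0,b_0)$ be a variation of $(\bar\partial_E,\varphi)\in\mathcal M'$ and put $\dot\psi_t=(a_0,tb_0)$. Then for some $\gamma'>0$,*
$$g_{L^2}(\dot\psi_t,\dot\psi_t)=g_{\rm sf}(\dot\psi_t,\dot\psi_t)+O(e^{-\gamma't}).$$

### Previous results

Gaiotto, Moore and Neitzke [GMN] conjectured this decay. In rank two, Mazzeo, Swoboda, Weiss and Witt [MSWW] proved polynomial decay, and Dumas and Neitzke [DN] proved exponential decay on the Hitchin section.

The last assertion of the Theorem, for spectral curves with ramification indices at most $2$, is the main theorem of Fredrickson [F]. Her proof glues in Painlevé III model solutions, perturbs to a true solution, and adapts a cancellation found in [DN].

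Mochizuki [M2] proved the estimate on all of $\mathcal M'$, uniformly on compact sets. His is the most general and most direct proof I know. It has four stages:

1. Asymptotic decoupling away from the branch points [M1].
2. Exponential approximation of the harmonic metric on all of $X$, using local symmetric pairings, the nonlinear Dirichlet problem and gluing [MS].
3. Construction and patching of approximately harmonic representatives of horizontal and vertical vectors, followed by computation of their pairings.
4. Correction to harmonic representatives, using a first-eigenvalue bound and elliptic estimates.

Later work on singular and parabolic cases [HHL, C] also goes through approximate solutions.

### What is new

The Theorem is known, and the proof is new. Of the four stages it keeps only the first, which we prove in full as Lemma 1. The other three are replaced by the following observations, in which $p$ is the projection onto an eigenline of the Higgs field.

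* The projected connection $p\nabla$ differs from the limiting abelian connection by a holomorphic form $\eta$ on the compact spectral curve. The real parts of its periods can be computed away from the branch points, where they are visibly small. Hence $\eta$ is small (Lemma 3).
* Differentiating this relation computes the variation of the semiflat angle coordinates along any tangent vector (Proposition 4).
* Stokes' theorem then gives the norm of vertical vectors. The quaternionic structure gives the norm of all other vectors (§5).

The form $\eta$ was introduced in rank two by Mochizuki [M3], who proved that it is holomorphic and used it to describe a correction term. Here we bound it by its periods and base the whole proof on that bound. Representing vertical vectors by forms supported away from the branch points is taken from [M2]. Cao [C] makes a related use of the hyperkähler structure in real dimension four, deducing a lower bound from an upper bound.

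The proof occupies §§3–5. It uses only the foundational facts (A) and (B) below, the maximum principle, and Hodge theory on compact Riemann surfaces. Section 6 is a separate application: combined with a theorem of [M3], our bound on $\eta$ doubles the exponent obtained there for general rays in rank two.

## 2. Definitions and standard facts

We treat $U(n)$. The $SU(n)$ case follows by restricting to trace-free variations, on which both metrics are given by the same formulas.

### The Hitchin metric

Fix a Hermitian bundle $E$ of rank $n$ and degree $0$. Hitchin's equations for a unitary connection $\nabla=\partial+\bar\partial$ with curvature $F$ and a field $\Phi\in\Omega^{1,0}(\operatorname{End}E)$ are
$$\bar\partial\Phi=0,\qquad F+[\Phi,\Phi^*]=0.$$
On pairs $u=(a,b)\in\Omega^{0,1}(\operatorname{End}E)\oplus\Omega^{1,0}(\operatorname{End}E)$ we use the Hermitian product
$$\langle u,u'\rangle=i\int_X\operatorname{tr}(b\wedge b'^*-a\wedge a'^*).$$
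The same formula defines the product of scalar $1$-forms on any compact Riemann surface. The norm of a cohomology class is that of its harmonic representative.

**(A)** [H1, S1] The moduli space of stable Higgs bundles is the manifold of irreducible solutions modulo gauge. Its tangent space at $(\nabla,\Phi)$ is
$$T=\{(a,b):\ \bar\partial b+[\Phi,a]=0,\ \ \partial a+[\Phi^*,b]=0\}.$$
Each $u\in T$ is the velocity of a smooth path of solutions, with $\dot\nabla=a-a^*$ and $\dot\Phi=b$. Any variation of the Higgs bundle $(\bar\partial,\Phi)$ is represented in $T$ by its orthogonal projection.

Hitchin's metric is $g_{L^2}(u,u)=2\|u\|^2$ for $u\in T$. Taking adjoints of the two linear equations shows that
$$J(a,b)=(-b^*,a^*)$$
preserves $T$. It preserves norms, and $J^2=-1$.

### Spectral data

**(B)** [H2, BNR] Higgs bundles with smooth spectral curve $\pi:\Sigma\to X$ are stable. They are the direct images $\pi_*L$ of the line bundles $L$ of degree $\frac12\deg R$, where $R$ is the ramification divisor. This identifies $\mathcal M'\to\mathcal B'$ with the smooth family of Picard varieties of that degree.

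Throughout, $\Phi=t\varphi$ with $t\ge1$. We identify the spectral curve of $\Phi$ with the spectral curve $\Sigma$ of $\varphi$ by dilation.

Let $X^\circ\subset X$ be the complement of the branch points, and let $\Sigma^\circ=\pi^{-1}(X^\circ)$. For $x\in X^\circ$, the eigenspace decomposition of $\Phi$ is $E_x=\bigoplus_{\pi(y)=x}L_y$. The projections onto its summands form a holomorphic section $p$ of $\pi^*\operatorname{End}E$ over $\Sigma^\circ$. This section is an idempotent with image $L$, and it commutes with $\Phi$. It need not be self-adjoint.

We need the form of $p$ near a point $y\in\Sigma\setminus\Sigma^\circ$. Choose coordinates in which $\pi$ is $z=w^r$, and a holomorphic frame $e$ of $L$. Near $\pi(y)$, the bundle $\pi_*L$ splits into summands indexed by the points above $\pi(y)$. The summand for $y$ has a holomorphic frame $e_0,\dots,e_{r-1}$ given by the sections $w^ke$. The projection $p$ kills the other summands. As sections of $\pi^*E$ on the punctured $w$-disc,
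$$pe_k=w^ke,\qquad e=\frac1r\sum_{k=0}^{r-1}w^{-k}e_k.\tag{1}$$
The second identity holds because $\sum_k\varrho^k=0$ for every $r$-th root of unity $\varrho\ne1$.

The nonzero entries of $p$ are therefore $w^{k-j}/r$ with $0\le j,k<r$. Since $dz=rw^{r-1}dw$, we obtain
$$\operatorname{tr}(pA)=O(1)\,dw\quad\text{for every smooth $\operatorname{End}E$-valued $(1,0)$-form $A$ near $\pi(y)$.}\tag{2}$$
We use (2) only to remove singularities, so the size of the bound never matters.

### The semiflat metric

Let $u=(a,b)\in T$ be the velocity at $s=0$ of a path of solutions with spectral data $(\Sigma_s,L_s)$. It determines two forms on $\Sigma$.

The first is the variation of the eigenvalue of $\Phi$,
$$\nu(u)=\operatorname{tr}(pb).$$
On $\Sigma^\circ$ we have $\bar\partial\nu(u)=-\operatorname{tr}(p[\Phi,a])=0$. By (2), $\nu(u)$ is holomorphic on all of $\Sigma$. The space $V=\ker\nu$ of *vertical* vectors is the tangent space to the Hitchin fibre.

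The second is the variation of the angle coordinates. The bundle $L^2(-R)$ has degree $0$, so it has a unique flat unitary connection compatible with its holomorphic structure. Let $\nabla^\infty$ be the square root of this connection on $L|_{\Sigma^\circ}$. It is the connection of the limiting configuration. Since $w^{r-1}e^2$ is a frame of $L^2(-R)$,
$$\nabla^\infty e=\Big(-\frac{r-1}2\frac{dw}w+O(1)\,dw\Big)e.\tag{3}$$
Identify the homology groups of the nearby curves $\Sigma_s$ by continuity. The square of the holonomy of $\nabla^\infty_s$ is then a smooth path of unitary characters of $H_1(\Sigma,\mathbb Z)$. So there is a unique antiholomorphic form $\xi=\xi(u)$ such that
$$\frac d{ds}\Big|_{0}\log\operatorname{hol}_\ell(\nabla^\infty_s)=-\int_\ell(\xi-\bar\xi)\quad\text{for all loops }\ell\subset\Sigma^\circ.\tag{4}$$

If $\xi_0$ is antiholomorphic, the vertical path $\bar\partial_L+s\xi_0$ has $\nabla_s^\infty=\nabla^\infty+s(\xi_0-\bar\xi_0)$, and so $\xi=\xi_0$. Thus $\xi|_V$ is the usual isomorphism from $V=H^1(\Sigma,\mathcal O)$ to the antiholomorphic forms. The kernel of $\xi$ is the Gauss–Manin horizontal space.

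The semiflat metric [Fd] makes the horizontal and vertical spaces orthogonal. On the former it is the special Kähler metric $2\|\nu\|^2$, and on the latter it is the dual metric $2\|\xi\|^2$. That is,
$$g_{\rm sf}(u,u)=2\|\nu(u)\|^2+2\|\xi(u)\|^2.\tag{5}$$
These are the definitions and normalizations of [F] and [M2].

## 3. Two estimates away from the branch points

Choose open discs with disjoint closures around the branch points. Let $X_0$ be their complement, and put $U=\pi^{-1}(X_0)$. Then $U$ is compact, and $\Sigma\setminus U$ is a union of discs with disjoint closures.

Pointwise norms of forms refer to a fixed conformal metric on $X$. The letters $C,c,\gamma$ denote positive constants that may change from line to line. They depend on $\Sigma$ and on these choices, but not on $t$, $L$ or $u$.

The first lemma is a form of Simpson's main estimate [S2] and Mochizuki's decoupling [M1]. We follow their maximum principle method.

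**Lemma 1.** *On $U$ we have $|\varphi|+|p|\le C$, and*
$$\|p-p^*\|_{L^2(U)}+\|\nabla p\|_{L^2(U)}\le Ce^{-\gamma t}.$$

*Proof.* Work on one sheet over a coordinate disc $\{|z|\le1\}\subset X^\circ$. By compactness of $U$, it suffices to prove the bounds on $|z|\le\frac18$. Write $\Phi=tf\,dz$. The eigenvalues $\lambda_j$ of $f$ are distinct and depend only on $\Sigma$.

Let $S$ be a holomorphic endomorphism commuting with $f$. Hitchin's equation gives $\nabla_{\bar z}\nabla_zS=t^2[[f,f^*],S]=t^2[f,[f^*,S]]$. Therefore
$$\partial_z\partial_{\bar z}|S|^2=|\nabla_zS|^2+t^2\,|[f^*,S]|^2.\tag{6}$$

*Take $S=f$.* A normal nilpotent matrix is zero. By homogeneity and compactness of the unit sphere, it follows that $|[f^*,f]|^2+\sum|\lambda_j|^4\ge c|f|^4$. Hence
$$\partial_z\partial_{\bar z}|f|^2\ge c|f|^4-C.$$
For a large constant $N$, the function $B=N(1-|z|^2)^{-2}$ satisfies $\partial_z\partial_{\bar z}B\le6B^2/N\le cB^2-C$. So $|f|^2-B$ has no positive interior maximum, and it tends to $-\infty$ at the boundary. Thus $|f|^2\le B$, and $|f|\le C$ on $|z|\le\frac12$.

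*Take $S=p$.* On the $i$-th sheet, $p=\prod_{j\ne i}(f-\lambda_j)/(\lambda_i-\lambda_j)$. So on $|z|\le\frac12$ we have $|p|\le C$ and, by the Leibniz rule, $|[p^*,p]|\le C|[f^*,p]|$. Put $m=|p|^2-1$. Since $p$ is an idempotent of rank one,
$$|p-p^*|^2=2m,\qquad|[p^*,p]|^2=2m(1+m).\tag{7}$$
Hence (6) gives
$$\partial_z\partial_{\bar z}m\ge|\nabla_zp|^2+c^2t^2m\qquad\text{on }|z|\le\tfrac12.\tag{8}$$

The function $G=\cosh(2ct\operatorname{Re}z)+\cosh(2ct\operatorname{Im}z)$ solves $\partial_z\partial_{\bar z}G=c^2t^2G$, and $G\ge\frac12e^{ct/\sqrt2}$ on $|z|=\frac12$. The maximum principle gives $m\le Ce^{-ct/\sqrt2}G$. On $|z|\le\frac14$ we have $G\le2e^{ct/2}$, so $m\le Ce^{-ct/5}$ there. By (7), this bounds $p-p^*$.

Finally, take a cutoff $\chi\ge0$ supported in $|z|<\frac14$ and equal to $1$ on $|z|\le\frac18$. By (8),
$$\int\chi|\nabla_zp|^2\le\int m\,\partial_z\partial_{\bar z}\chi\le C\sup_{\operatorname{supp}\chi}m.\tag{9}$$
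This bounds $\nabla p=\nabla_zp\,dz$. ∎

**Lemma 2.** *Let $\kappa\in H^1(\Sigma,\mathbb C)$. If a closed form $\alpha$ on $U$ has the same periods as $\kappa$ on all loops in $U$, then $\|\kappa\|\le C\|\alpha\|_{L^1(U)}$.*

*Proof.* Closed forms are exact on discs. So $H^1(\Sigma,\mathbb C)$ has a basis represented by closed forms $\sigma_j$ supported in the interior of $U$. By Poincaré duality, the numbers $\int_\Sigma\kappa\wedge\sigma_j=\int_U\alpha\wedge\sigma_j$ are linear coordinates of $\kappa$. ∎

## 4. The projected connection

Consider the connection $D=p\nabla$ on $L|_{\Sigma^\circ}$. For any connection $\nabla$ and any idempotent $p$ of rank one, we have $p(\nabla p)p=0$. Also $\nabla e=De+(\nabla p)e$ for sections $e$ of the image of $p$. It follows that the curvature of $D$ is
$$\operatorname{tr}\big(pF+p\,\nabla p\wedge\nabla p\big).\tag{10}$$

**Lemma 3.** *The connection $D$ is flat. The form $\eta=D-\nabla^\infty$ extends to a holomorphic $1$-form on $\Sigma$, and*
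$$\|\eta\|\le C\,\|p-p^*\|_{L^2(U)}\,\|\nabla p\|_{L^2(U)}\le Ce^{-\gamma t}.$$

*Proof.* Since $p$ commutes with $\Phi$, we have $\operatorname{tr}(pF)=-\operatorname{tr}(p[\Phi,\Phi^*])=0$. Since $p$ is holomorphic, $\nabla p$ has type $(1,0)$, so $\nabla p\wedge\nabla p=0$. Thus $D$ is flat by (10).

Both $D$ and $\nabla^\infty$ induce the holomorphic structure of $L$. So $\eta$ is a closed $(1,0)$-form on $\Sigma^\circ$, and hence holomorphic there.

Near a point of $\Sigma\setminus\Sigma^\circ$, write $\nabla=d+A$ in a holomorphic frame of $E$ extending $e_0,\dots,e_{r-1}$. By (1) and (2),
$$De=\Big(-\frac1r\sum_{k=0}^{r-1}k\,\frac{dw}w+\operatorname{tr}(pA)\Big)e=\Big(-\frac{r-1}2\frac{dw}w+O(1)\,dw\Big)e.$$
The pole is the same as in (3). So $\eta$ is bounded, and it extends holomorphically.

Let $|\cdot|_\infty$ be a $\nabla^\infty$-parallel metric on $L|_{\Sigma^\circ}$, and let $(\cdot,\cdot)$ be the metric of $E$. The function $\psi=\log(|e|/|e|_\infty)$ does not depend on the local frame $e$, so it is defined on all of $\Sigma^\circ$. Because $\nabla$ is unitary,
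$$\operatorname{Re}\eta-d\psi=-\operatorname{Re}\frac{\big((\nabla p)e,e\big)}{|e|^2}=\operatorname{Re}\frac{\big((p-p^*)(\nabla p)e,e\big)}{|e|^2}.$$
The second equality uses $p(\nabla p)e=0$ and $pe=e$. Now apply Lemma 2 to $\kappa=[\operatorname{Re}\eta]$ and $\alpha=\operatorname{Re}\eta-d\psi$. Since $\operatorname{Re}\eta$ is harmonic, $\|\eta\|=\sqrt2\,\|\kappa\|$. Cauchy–Schwarz and Lemma 1 give the two bounds. ∎

For $u=(a,b)\in T$, define
$$\zeta(u)=\operatorname{tr}(p^*a)=\overline{\nu(Ju)}.$$
This is an antiholomorphic form on all of $\Sigma$, because $Ju\in T$.

**Proposition 4.** *For all $u\in T$,*
$$\|\xi(u)-\zeta(u)\|\le Ce^{-\gamma t}\|u\|.$$

*Proof.* Take a path of solutions $(\nabla_s,t\varphi_s)$ with velocity $u$. Dots denote derivatives at $s=0$. For small $s$, following the eigenvalues identifies the part of $\Sigma_s$ over $X_0$ with $U$. So $p_s$, $D_s$ and $\eta_s$ are defined on $U$, and for each loop $\ell\subset U$,
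$$\operatorname{hol}_\ell(D_s)=\operatorname{hol}_\ell(\nabla_s^\infty)\exp\Big(-\int_\ell\eta_s\Big).\tag{11}$$
We differentiate this identity.

*The left side.* Apply (10) to the connection $\nabla_s+ds\,\partial_s$ and the idempotent $p_s$ on the product of $U$ with an interval. Each $D_s$ is flat, so the curvature has the form $ds\wedge\omega_s$. At $s=0$,
$$\omega=\operatorname{tr}\big(p(a-a^*)+p[\dot p,\nabla p]\big).$$
The form $\omega$ is closed by the Bianchi identity. By Stokes' theorem, the derivative of $\log\operatorname{hol}_\ell(D_s)$ is $-\int_\ell\omega$. By the definition of $\zeta=\zeta(u)$,
$$\omega-(\zeta-\bar\zeta)=\operatorname{tr}\big((p-p^*)a\big)+\operatorname{tr}\big(p[\dot p,\nabla p]\big).$$

An eigenprojection is a smooth function of a matrix with distinct eigenvalues. On $X_0$, in unitary frames, $\varphi$ stays in a fixed compact set of such matrices by Lemma 1. Also $\dot\varphi=b/t$. Hence $|\dot p|\le C|b|$ on $U$. Lemma 1 and Cauchy–Schwarz now give
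$$\|\omega-(\zeta-\bar\zeta)\|_{L^1(U)}\le Ce^{-\gamma t}\|u\|.\tag{12}$$

*The term $\eta_s$.* Let $Q_s$ be the projection of $H^1(\Sigma,\mathbb C)=H^1(\Sigma_s,\mathbb C)$ onto $H^{0,1}(\Sigma_s)$ along $H^{1,0}(\Sigma_s)$. It is a smooth function of the characteristic polynomial $\beta_s\in\mathcal B'$ of $\varphi_s$.

On $X_0$ we have $|\dot\beta|\le C|b|$ pointwise, because $|\varphi|\le C$. The $L^2(X_0)$-norm is a norm on the finite-dimensional space $\mathcal B$. Therefore $\|\dot Q\|\le C\|u\|$.

By (11), the class $[\operatorname{Re}\eta_s]$ is smooth in $s$. Hence so is $[\eta_s]=2(1-Q_s)[\operatorname{Re}\eta_s]$. Let $\delta$ be the derivative of $[\eta_s]$ at $0$. Differentiating $Q_s[\eta_s]=0$ and using Lemma 3 gives
$$\|Q_0\delta\|=\|\dot Q[\eta]\|\le Ce^{-\gamma t}\|u\|.\tag{13}$$

*Conclusion.* By (4) and (11), the form $\omega$ has the same periods on $U$ as $[\xi-\bar\xi]+\delta$. By (12) and Lemma 2, the class
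$$\kappa=[\xi-\bar\xi]+\delta-[\zeta-\bar\zeta]$$
has norm at most $Ce^{-\gamma t}\|u\|$. The projection $Q_0$ is orthogonal, and $Q_0\kappa=[\xi-\zeta]+Q_0\delta$. Together with (13), this proves the proposition. ∎

## 5. Proof of the Theorem

**An exact identity.** We claim that
$$\langle v,u\rangle=\langle\xi(v),\zeta(u)\rangle\qquad\text{for all }v\in V,\ u\in T.\tag{14}$$

Choose a smooth function $h$ on $\Sigma$ such that $\tau=\xi(v)-\bar\partial h$ vanishes near the finite set $\Sigma\setminus\Sigma^\circ$. Then $v$ is the velocity of the path of line bundles $(L,\bar\partial_L+s\tau)$. The direct image of this path is $(\bar\partial+sa_\tau,\Phi)$, where $a_\tau$ is the sum of $\tau p$ over the sheets.

By (A), $v$ is the orthogonal projection of $(a_\tau,0)$ to $T$. So for $u=(a,b)\in T$,
$$\langle v,u\rangle=-i\int_X\operatorname{tr}(a_\tau\wedge a^*)=-i\int_\Sigma\tau\wedge\overline{\zeta(u)}=\langle\xi(v),\zeta(u)\rangle.$$
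The last step is Stokes' theorem, which applies because $\overline{\zeta(u)}$ is holomorphic on $\Sigma$. This proves (14).

**Vertical vectors.** Let $\varepsilon=Ce^{-\gamma t}$ be the factor in Proposition 4. For $v\in V$, (14) gives
$$\big|\,\|v\|^2-\|\zeta(v)\|^2\big|=|\langle\xi(v)-\zeta(v),\zeta(v)\rangle|\le\varepsilon\|v\|\,\|\zeta(v)\|.$$
Dividing by $\|v\|+\|\zeta(v)\|$ when $v\neq0$, we obtain
$$\big|\,\|v\|-\|\zeta(v)\|\,\big|\le\varepsilon\|v\|.\tag{15}$$

**All vectors.** Since $\xi$ maps $V$ onto the antiholomorphic forms, (14) shows that $V^\perp=\ker\zeta$. By the definition of $\zeta$, this kernel is $JV$. So each $u\in T$ can be written as $u=v+Jv'$ with $v,v'\in V$, and
$$\|u\|^2=\|v\|^2+\|v'\|^2,\qquad\zeta(u)=\zeta(v),\qquad\nu(u)=\overline{\zeta(v')}.$$

By (15), the vector $(\|\zeta(u)\|,\|\nu(u)\|)\in\mathbb R^2$ lies within $\varepsilon\|u\|$ of $(\|v\|,\|v'\|)$. By Proposition 4, it also lies within $\varepsilon\|u\|$ of $(\|\xi(u)\|,\|\nu(u)\|)$. Comparing lengths and using (5),
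$$\big|\,g_{\rm sf}(u,u)^{1/2}-g_{L^2}(u,u)^{1/2}\big|\le2\varepsilon\,g_{L^2}(u,u)^{1/2}.$$
This gives the inequality of the Theorem as soon as $\varepsilon\le\frac14$.

**Uniformity.** The same $X_0$, coordinate discs and forms $\sigma_j$ serve for all spectral curves near $\Sigma$. The eigenvalues on those discs, the Hodge norm and the Hodge projection vary smoothly with the curve. So the constants are locally uniform on $\mathcal B'$, and hence uniform on $\mathcal K$. The remaining bounded range of $t$ involves only a compact subset of $\mathcal M'$, and is covered by enlarging $C$.

**The last assertion.** Scaling the Higgs field multiplies its eigenvalues by $t$ and does not change $(\Sigma,L)$. Hence $\nu(\dot\psi_t)=t\nu(\dot\psi_1)$ and $\xi(\dot\psi_t)=\xi(\dot\psi_1)$. So $g_{\rm sf}(\dot\psi_t,\dot\psi_t)=O(t^2)$, and any $\gamma'<\gamma$ works. ∎

## 6. A by-product: the rate in rank two

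This section is not needed for the Theorem. Let $n=2$, with $\det E$ trivial and $\operatorname{tr}\varphi=0$. Suppose $q=-\det\varphi$ has simple zeros. Let $M$ be the least length of a saddle connection of the flat metric $|q|$, closed ones included.

Gaiotto, Moore and Neitzke predict decay at the rate $e^{-4Mt}$; see [F, §1.4]. For general rays, Mochizuki [M3] obtains $O(e^{-2\mu t})$ for all $0<\mu<M$. More precisely, he proves the following [M3, §§1.2–1.3]. At $(\bar\partial_E,t\varphi)$, relative to $g_{\rm sf}$,
$$g_{L^2}-g_{\rm sf}-g^{\rm aux}=O(e^{-4\mu t})\qquad(0<\mu<M).\tag{16}$$

Here $g^{\rm aux}$ is a Hermitian form that vanishes on pairs of horizontal vectors and on pairs of vertical vectors. Its value on a horizontal $\nu$ and a vertical $\xi$ is a universal constant times the sum, over the ramification points, of the quadratic residues of $\nu\,\bar\xi\,\eta/(t\sqrt q)$. His form $\eta$ is the negative of ours. He leaves open whether $g^{\rm aux}=O(e^{-4\mu t})$. This does hold, because the bound in Lemma 3 is quadratic.

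**Corollary 5.** *For every $0<\mu<M$ we have $\|\eta\|=O(e^{-4\mu t})$. Consequently $g^{\rm aux}$ and $g_{L^2}-g_{\rm sf}$ are $O(e^{-4\mu t})$ relative to $g_{\rm sf}$.*

*Proof.* Choose $\mu/2<\rho<\rho'<M/2$. The closed $|q|$-discs of radius $\rho'$ about the zeros of $q$ are embedded and disjoint. Use their interiors to define $X_0$.

Each point of a small neighbourhood $X_1$ of $X_0$ is the centre of an immersed flat disc $|z|\le\rho$ on which $q=dz^2$. These discs stay in a fixed compact subset of $X^\circ$. There $m\le C$, by Lemma 1 applied with smaller discs around the zeros.

On such a flat disc, $f=\pm(2p-1)$. So (6) and (7) give
$$\partial_z\partial_{\bar z}m=|\nabla_zp|^2+8t^2m(1+m).$$
Since $\operatorname{tr}(p\nabla_zp)=0$, we also have
$$|\partial_zm|^2=|\operatorname{tr}((p^*-p)\nabla_zp)|^2\le2m\,|\nabla_zp|^2.$$
Hence, wherever $m>0$,
$$\partial_z\partial_{\bar z}\sqrt m=\frac{\partial_z\partial_{\bar z}m}{2m^{1/2}}-\frac{|\partial_zm|^2}{4m^{3/2}}\ge4t^2\sqrt m.$$

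The Bessel function $I_0(4t|z|)$ solves the corresponding equation, and $I_0(x)\sim e^x/\sqrt{2\pi x}$. The maximum principle gives $\sqrt m\le C/I_0(4t\rho)$ at the centre of the disc. Thus $m\le Ce^{-4\mu t}$ on $X_1$.

By (7) and (9), with cutoffs supported in $X_1$, both $\|p-p^*\|_{L^2(U)}$ and $\|\nabla p\|_{L^2(U)}$ are $O(e^{-2\mu t})$. Lemma 3 gives $\|\eta\|=O(e^{-4\mu t})$.

Finally, $t\,g^{\rm aux}$ is given by a fixed trilinear form in $(\nu,\bar\xi,\eta)$ on the finite-dimensional space of holomorphic forms on $\Sigma$. So $g^{\rm aux}=O(\|\eta\|)$ relative to $g_{\rm sf}$, and (16) completes the proof. ∎

This is the predicted exponent up to an arbitrarily small loss. We do not claim the endpoint $\mu=M$.
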